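\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\calOrb}{{\mathcal{O}rb}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\title[Isolated points and prime ideals]{Isolated points and prime ideals of uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braga, Buss, and Exel proved that the prime ideals of a uniform Roe algebra are primitive when the orbit space of the Stone--\v{C}ech boundary is $T_1$, and also for a family of spaces of asymptotic dimension zero. We give one short proof of both results, which only needs the orbit space to be $T_0$. A halving argument finds an isolated point in each irreducible set, and this point gives a minimal projection in the corresponding prime quotient. In a final section we show that the $T_0$ hypothesis is also necessary.
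\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dixmier showed that the prime ideals of a separable $\mathrm C^*$-algebra are primitive \cite{Dix}, and Weaver showed that separability cannot be dropped \cite{Wea}. Uniform Roe algebras of infinite spaces are not separable. In \cite{BBE}, Braga, Buss, and Exel developed a dynamical theory of large scale geometry, whose main application is that Dixmier's conclusion still holds for two classes of these algebras. The purpose of this note is to prove their result directly. We first set up the language and then compare the two arguments.

\subsection{The dynamical system}
Throughout, $X$ is a \emph{uniformly locally finite} (\emph{u.l.f.}) metric space: for each $r$, the balls of radius $r$ have uniformly bounded cardinality. A \emph{partial translation} is a bijection $f$ between subsets of $X$ whose displacement
\[|f|=\sup_{x\in\dom(f)}d(x,f(x))\]
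is finite. These maps form an inverse semigroup $\PT(X)$.

We view $\beta X$ as the space of ultrafilters on $X$, with basic clopen sets $\overline A=\{\xi\colon A\in\xi\}$, and put $\partial X=\beta X\setminus X$. Each $f\in\PT(X)$ extends to a homeomorphism $\overline f\colon\overline{\dom(f)}\to\overline{\im(f)}$, where $B\in\overline f(\xi)$ if and only if $f^{-1}(B)\in\xi$. The \emph{orbit} $\Orb(\xi)$ consists of the points $\overline f(\xi)$ with $\dom(f)\in\xi$, and a set is \emph{invariant} if it is a union of orbits. Since the maps $\overline f$ are homeomorphisms between open sets, orbit closures are invariant, and the saturation $\Orb(U)=\bigcup_{\xi\in U}\Orb(\xi)$ of an open set $U$ is open.

The \emph{orbit space} $\calOrb(\partial X)$ is the set of orbits in $\partial X$ with the quotient topology. Its closed sets correspond to the closed invariant subsets of $\partial X$, and closures of singletons correspond to orbit closures. A nonempty closed set in $\calOrb(\partial X)$ is \emph{irreducible} if it is not the union of two proper closed subsets. Likewise, a nonempty closed invariant $F\subseteq\beta X$ is \emph{irreducible} if it is not the union of two proper closed invariant subsets.

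Let $\cM$ be the set of finite subsets of $\N=\{1,2,\ldots\}$, with the metric $d(s,t)=|\sum_{i\in s}3^i-\sum_{i\in t}3^i|$. All we need to know about this metric is that
\begin{equation}\label{EqMetric}
3^m/2<d(s,t)<3^{m+1}/2\quad\text{for }s\neq t\text{ and }m=\max(s\triangle t).
\end{equation}
We write $\cM_{\leq k}\subseteq\cM$ for the nonempty sets with at most $k$ elements. A map $\varphi$ between metric spaces is a \emph{coarse embedding} if the distance is bounded on a set of pairs exactly when it is bounded on the image of that set under $\varphi\times\varphi$.

\subsection{Prime versus primitive ideals}
For $f\in\PT(X)$, let $v_f$ be the operator on $\ell_2(X)$ that sends $\delta_x$ to $\delta_{f(x)}$ for $x\in\dom(f)$ and kills the other basis vectors. As $v_fv_g=v_{f\circ g}$ and $v_f^*=v_{f^{-1}}$, the closed linear span of these operators is a $\mathrm C^*$-algebra, the \emph{uniform Roe algebra} $\cstu(X)$. It contains the projection $1_A$ onto $\ell_2(A)$ for each $A\subseteq X$, and hence contains $\ell_\infty(X)\cong C(\beta X)$.

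Ideals are closed and two-sided. A proper ideal $I$ is \emph{prime} if $I_0I_1\subseteq I$, for ideals $I_0$ and $I_1$, forces $I_0\subseteq I$ or $I_1\subseteq I$. It is \emph{primitive} if it is the kernel of an irreducible representation. Primitive ideals are prime.\footnote{If $\pi$ is irreducible on $H$ and $\pi(I_1)\neq0$, then $\pi(I_1)H$ has dense span. So $\pi(I_0I_1)=0$ gives $\pi(I_0)=0$.}

\begin{theorem*}[See Theorem \ref{ThmMain} below]
Let $X$ be a u.l.f.\ metric space such that $\calOrb(\partial X)$ is $T_0$. Then each irreducible subset of $\calOrb(\partial X)$ is the closure of a point, and an ideal of $\cstu(X)$ is prime if and only if it is primitive. The hypothesis holds if
\begin{enumerate}
\item $\calOrb(\partial X)$ is $T_1$, or
\item $X$ coarsely embeds into $\cM_{\leq k}$ for some $k\in\N$.
\end{enumerate}
\end{theorem*}

Cases (1) and (2) are Theorems 6.2 and 6.7 of \cite{BBE}. There, case (1) is obtained from a geometric characterization of closed orbits, the Baire category theorem, and an induction on the size of orbits. Case (2) has a separate proof. In both cases, the passage to ideals uses an analysis of GNS representations and the classification of the ideals of $\cstu(X)$ under property A, which rests on work of Chen and Wang \cite{CW04,CW05}.

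We need none of these ingredients, because we look for an \emph{isolated} point rather than for a dense orbit. If an irreducible set has no isolated point, it can be halved indefinitely, and this produces two orbits with the same closure. On the other hand, an isolated point automatically has a dense orbit, and it gives a one-dimensional corner in the quotient by a prime ideal. Such a corner makes the ideal primitive, whatever the other ideals of $\cstu(X)$ may be.

The hypothesis of the theorem turns out to be optimal.

\begin{theorem*}[See Theorem \ref{ThmConverse} below]
For a u.l.f.\ metric space $X$, the prime ideals of $\cstu(X)$ are all primitive if and only if $\calOrb(\partial X)$ is $T_0$, and this happens if and only if $\cM$ does not coarsely embed into $X$.
\end{theorem*}

\subsection{Related work}
The halving construction follows the pattern of the Glimm--Effros dichotomy for second countable and Polish systems \cite{Gli,Eff}. Its closest relative in $\beta X$ is in the work of Banakh, Protasov, and Slobodianiuk on scattered subsets of groups. Similar nested sets appear in the proof of \cite[Theorem 2]{BPS}. Moreover, \cite[Theorem 1]{BPS} says that a subset $A$ of a group contains no coarse copy of $\bigoplus_\N\Z/2\Z$ exactly when each boundary orbit meets $\overline A$ in a discrete set. This is a counterpart, for subsets of groups, of the second equivalence above.

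That a prime $\mathrm C^*$-algebra with a minimal projection is primitive is classical, and we include the short argument. The link between isolated points of closed invariant sets and minimal projections is also used by Ravnanger \cite{Rav}, in a study of type I ideals of crossed products.

\subsection{Paper organization}
Section \ref{SecDyn} contains the dynamical half of the proof and involves no operator algebras. Section \ref{SecIdeals} contains the algebraic half and completes the proof of the first theorem. Section \ref{SecConverse} is devoted to the converse and is not used in the earlier sections.

\section{Isolated points of irreducible sets}\label{SecDyn}

\subsection{Basic properties}
We begin with two standard observations; for the first, compare \cite[Lemma 3.4]{SW}. A subset of $X$ is \emph{$r$-separated} if its distinct points are at distance greater than $r$.

\begin{lemma}\label{LemSep}
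Let $X$ be a u.l.f.\ metric space and $\xi\in\beta X$.
\begin{enumerate}
\item For each $r\geq0$, $X$ is a finite union of $r$-separated sets. In particular, $\xi$ contains an $r$-separated set.
\item Let $f\in\PT(X)$ with $\dom(f)\in\xi$. If some $|f|$-separated set $A$ belongs to both $\xi$ and $\overline f(\xi)$, then $f$ is the identity on a member of $\xi$, and so $\overline f(\xi)=\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graph joining distinct points at distance at most $r$ is countable and has bounded degree, so it can be greedily colored with finitely many colors.

(2) The set $A\cap f^{-1}(A)$ belongs to $\xi$. For $x$ in this set, $x$ and $f(x)$ are points of $A$ at distance at most $|f|$, so they are equal.
\end{proof}

\begin{lemma}\label{LemTrans}
Let $F\subseteq\beta X$ be irreducible. If $\overline B$ and $\overline C$ both meet $F$, then some orbit in $F$ meets both of them. In particular, the orbit of an isolated point of $F$ is dense in $F$.
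\end{lemma}

\begin{proof}
Otherwise $F\setminus\Orb(\overline B)$ and $F\setminus\Orb(\overline C)$ would be proper closed invariant subsets covering $F$. For the last assertion, choose $B$ so that $\overline B\cap F$ consists of the isolated point.
\end{proof}

\subsection{The halving argument}
The next theorem is the main step of the proof.

\begin{theorem}\label{ThmIsolated}
Let $X$ be a u.l.f.\ metric space such that $\calOrb(\partial X)$ is $T_0$. Then every irreducible $F\subseteq\beta X$ has an isolated point.
\end{theorem}

\begin{proof}
Suppose $F$ has no isolated point. Since the points of $X$ are isolated in $\beta X$, we have $F\subseteq\partial X$.

\begin{claim}\label{ClaimHalving}
There are sets $X=A_0\supseteq A_1\supseteq\cdots$, whose closures meet $F$, and partial translations $f_1,f_2,\ldots$ such that, for all $n\geq1$,
\[A_n\text{ is $n$-separated},\quad\dom(f_n)=A_n,\quad\text{and}\quad f_n(A_n)\subseteq A_{n-1}\setminus A_n.\]
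\end{claim}

\begin{proof}
Suppose $A_{n-1}$ has been chosen. The set $\overline{A_{n-1}}\cap F$ has at least two points, so there is a partition $A_{n-1}=B\sqcup C$ such that $\overline B$ and $\overline C$ both meet $F$. By Lemma \ref{LemTrans}, there are $\xi\in F$ and $f\in\PT(X)$ with $B\cap f^{-1}(C)\in\xi$. By Lemma \ref{LemSep}(1), this set has an $n$-separated subset $A_n\in\xi$. Let $f_n=f\restriction A_n$.
\end{proof}

Put $K=\bigcap_n\overline{A_n}$. By Lemma \ref{LemSep}(2), distinct points of $K$ lie in distinct orbits. By compactness, $F$ meets $K$, and Zorn's lemma gives a set $L\subseteq F$ that is minimal among the closed invariant sets meeting $K$.

Fix $\xi\in L\cap K$. For each $n$, the point $\overline{f_n}(\xi)$ lies in $L\cap\overline{A_{n-1}\setminus A_n}$. Let $\eta$ be a cluster point of the even terms of this sequence, and $\zeta$ a cluster point of the odd terms. Then $\eta,\zeta\in L\cap K$. The set
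\[\bigcup_{n\text{ even}}(A_{n-1}\setminus A_n)\]
belongs to $\eta$ but not to $\zeta$. So $\eta\neq\zeta$, and hence these points lie in distinct orbits. However, the minimality of $L$ shows that both orbits have closure $L$. This contradicts the $T_0$ axiom.\footnote{If $\calOrb(\partial X)$ is $T_1$, Zorn's lemma is not needed. For any $\xi\in F\cap K$, both $\eta$ and $\zeta$ lie in the closed set $\Orb(\xi)$, which is already a contradiction.}
\end{proof}

\subsection{Spaces which embed into $\cM_{\leq k}$}
We now check that the second class of spaces satisfies our hypothesis. As in the proof of \cite[Theorem 6.7]{BBE}, the idea is to count the elements of a set that escape to infinity along an ultrafilter.

\begin{proposition}\label{PropMk}
If a u.l.f.\ metric space $X$ admits a coarse embedding $\varphi\colon X\to\cM_{\leq k}$, then $\calOrb(\partial X)$ is $T_0$.
\end{proposition}

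\begin{proof}
Fix $\xi\in\partial X$ and let
\[S=\{i\in\N\colon\{x\in X\colon i\in\varphi(x)\}\in\xi\},\]
so that $|S|\leq k$. For large $r$, the map $\varphi$ is injective on $r$-separated sets. Hence there is $A\in\xi$ on which $\varphi$ is injective, $|\varphi(x)|$ is constant, and $S\subseteq\varphi(x)$.

We claim that $\overline A\cap\Orb(\xi)=\{\xi\}$. Suppose $\overline f(\xi)\in\overline A$. By \eqref{EqMetric}, there is $m$ such that $\varphi(x)$ and $\varphi(f(x))$ have the same elements above $m$ for all $x\in\dom(f)$. The set
\[\{x\in A\cap f^{-1}(A)\colon\varphi(x)\cap\{1,\ldots,m\}\subseteq S\}\]
belongs to $\xi$, and its elements satisfy $\varphi(x)\subseteq\varphi(f(x))$. These two sets have the same size, so they are equal, and therefore $f(x)=x$. Thus $\overline f(\xi)=\xi$.

It follows that the open invariant sets $\Orb(\overline A)$ and $\Orb(\overline A\setminus\{\xi\})$ differ exactly by $\Orb(\xi)$. Given any other orbit, one of these two sets distinguishes it from $\Orb(\xi)$.
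\end{proof}

\section{Prime and primitive ideals of $\cstu(X)$}\label{SecIdeals}

Let $I$ be a proper ideal of $\cstu(X)$. As in \cite{CW04}, we consider the ideal $I\cap\ell_\infty(X)$ of $C(\beta X)$. It consists of the functions vanishing on a nonempty closed set $Z_I\subseteq\beta X$. Since $v_f^*v_f=1_{\dom(f)}$, we have
\begin{equation}\label{EqHull}
v_f\in I\iff1_{\dom(f)}\in I\iff\overline{\dom(f)}\cap Z_I=\emptyset.
\end{equation}
The set $Z_I$ is invariant. Indeed, if $\overline f(\xi)\notin Z_I$, then $1_B\in I$ for some $B\in\overline f(\xi)$. So $1_{f^{-1}(B)}=v_f^*1_Bv_f\in I$, and $\xi\notin Z_I$.

We use primeness in the following form, obtained by considering the ideals generated by $a$ and $b$: if $a\,\cstu(X)\,b\subseteq I$, then $a\in I$ or $b\in I$.

\begin{lemma}\label{LemIrr}
If $I$ is a prime ideal of $\cstu(X)$, then $Z_I$ is irreducible.
\end{lemma}

\begin{proof}
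Suppose $Z_I=F_0\cup F_1$ with $F_0$ and $F_1$ proper, closed, and invariant. Choose $B_i\subseteq X$ so that $\overline{B_i}$ meets $Z_I$ but misses $F_i$. Then $1_{B_0},1_{B_1}\notin I$. For $f\in\PT(X)$, we have $1_{B_1}v_f1_{B_0}=v_{f\restriction D}$, where $D=B_0\cap f^{-1}(B_1)$. The set $\overline D$ misses $F_0$. It also misses the invariant set $F_1$, because $\overline f$ maps it into $\overline{B_1}$. By \eqref{EqHull}, $v_{f\restriction D}\in I$. Hence $1_{B_1}\cstu(X)1_{B_0}\subseteq I$, a contradiction.
\end{proof}

\begin{proposition}\label{PropPrimitive}
Let $X$ be a u.l.f.\ metric space and $I$ a prime ideal of $\cstu(X)$. If $Z_I$ has an isolated point, then $I$ is primitive.
\end{proposition}

\begin{proof}
Choose $A\subseteq X$ with $\overline A\cap Z_I=\{\xi\}$. Put $Q=\cstu(X)/I$ and $p=1_A+I$, so that $p\neq0$. For $D\subseteq A$, the class $1_D+I$ equals $p$ if $D\in\xi$, and is zero otherwise.

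We first show that $pQp=\C p$. Let $f\in\PT(X)$ and $D=A\cap f^{-1}(A)$, so that $1_Av_f1_A=v_f1_D$. If $D\notin\xi$, this operator lies in $I$. If $D\in\xi$, then $\overline f(\xi)\in\overline A\cap Z_I$, which means that $\overline f(\xi)=\xi$. By Lemma \ref{LemSep}, $f$ is the identity on some $D'\in\xi$ contained in $D$. Hence
\[v_f1_D+I=v_f1_{D'}+I=1_{D'}+I=p.\]
As the $v_f$ have dense span, $pQp=\C p$.

Now take an irreducible representation $\pi$ of $Q$ with $\pi(p)\neq0$, and let $a\in\ker(\pi)$. For every $b\in Q$, the element $(abp)^*(abp)$ lies in $\C p\cap\ker(\pi)=\{0\}$. So $aQp=0$, and primeness gives $a=0$. Thus $\pi$ is faithful, and $I$ is primitive.
\end{proof}

\begin{theorem}\label{ThmMain}
Let $X$ be a u.l.f.\ metric space such that $\calOrb(\partial X)$ is $T_0$. Then each irreducible subset of $\calOrb(\partial X)$ is the closure of a point, and an ideal of $\cstu(X)$ is prime if and only if it is primitive. The hypothesis holds if $\calOrb(\partial X)$ is $T_1$, or if $X$ coarsely embeds into $\cM_{\leq k}$ for some $k\in\N$.
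\end{theorem}

\begin{proof}
By Theorem \ref{ThmIsolated}, every irreducible $F\subseteq\beta X$ has an isolated point, whose orbit is dense in $F$ by Lemma \ref{LemTrans}. This proves the first assertion. If $I$ is prime, then $Z_I$ is irreducible by Lemma \ref{LemIrr}. So it has an isolated point, and $I$ is primitive by Proposition \ref{PropPrimitive}. The last sentence follows from Proposition \ref{PropMk} and the fact that $T_1$ spaces are $T_0$.
\end{proof}

\section{Necessity of the $T_0$ hypothesis}\label{SecConverse}

The proof of the theorems from \cite{BBE} is now complete. In this section we show that no further spaces satisfy their conclusion. We first turn the sets of Claim \ref{ClaimHalving} into a copy of $\cM$. The embedding is modeled on the piecewise shifted IP-sets of \cite{BPS}.

\begin{proposition}\label{PropEmbed}
Let $X$ be a u.l.f.\ metric space. If $\calOrb(\partial X)$ is not $T_0$, then $\cM$ coarsely embeds into $X$.
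\end{proposition}

\begin{proof}
There are two distinct orbits with the same closure $F\subseteq\partial X$. Being an orbit closure, $F$ is irreducible. It has no isolated point, since such a point would lie in both orbits. The proof of Claim \ref{ClaimHalving} uses only these two properties, so it gives us $(A_n)_n$ and $(f_n)_n$. Put $\rho_0=0$ and $\rho_n=|f_1|+\cdots+|f_n|$. In that proof $f$ is chosen before $A_n$, so we can arrange that $A_n$ is $(n+2\rho_n)$-separated.

Each $A_n$ is infinite, so we can pick $x_n\in A_n$, for $n\geq0$, with $d(x_n,x_j)>n+2\rho_n$ whenever $j<n$. Define $\varphi\colon\cM\to X$ by $\varphi(\emptyset)=x_0$ and
\[\varphi(\{i_1<\cdots<i_l\})=f_{i_1}\circ\cdots\circ f_{i_l}(x_{i_l}).\]
Let $s\neq t$ and $m=\max(s\triangle t)$, say with $m\in s$.

Suppose first that $m<\max s$. Applying the maps with index above $m$, which are the same for $s$ and $t$, we reach a point $y\in A_m$. Then $\varphi(t)$ is within $\rho_{m-1}$ of $y$, and $\varphi(s)$ is within $\rho_{m-1}$ of $f_m(y)$. As $y$ and $f_m(y)$ are distinct points of $A_{m-1}$,
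\[m-1<d(\varphi(s),\varphi(t))\leq2\rho_m.\]
Suppose now that $m=\max s$. Then $\varphi(s)$ is within $\rho_m$ of $x_m$, and $\varphi(t)$ is within $\rho_m$ of some $x_j$ with $j<m$. So $d(\varphi(s),\varphi(t))>m$. For each $m$ there are only finitely many pairs of this second kind.

Thus $d(\varphi(s),\varphi(t))$ exceeds $m-1$ and is bounded above in terms of $m$. By \eqref{EqMetric}, $\varphi$ is a coarse embedding.
\end{proof}

In the next proposition, as in Weaver's example \cite{Wea}, primitivity fails because the quotient has no faithful cyclic representation.

\begin{proposition}\label{PropCounter}
Suppose $\cM$ coarsely embeds into a u.l.f.\ metric space $X$. Then $\cstu(X)$ has a prime ideal $I$ that is not primitive, and such that $Z_I$ is an irreducible subset of $\partial X$ with no dense orbit.
\end{proposition}

\begin{proof}
For large $m$, the embedding is injective on the finite subsets of $\{m,m+1,\ldots\}$, and these form a copy of $\cM$. So we may assume that it is injective and regard $\cM$ as a subset of $X$. Write $+$ for symmetric difference, which makes $\cM$ a group. By \eqref{EqMetric}, each map $x\mapsto x+g$ on $\cM$ is a partial translation of $X$, and each set
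\[S_n=\{x+y\colon x,y\in\cM,\ d_X(x,y)\leq n\}\]
is finite.

Choose $c\colon\cM\to\N$ such that every function from a finite subset of $\cM$ to $\N$ has the form $g\mapsto c(x+g)$ for some $x\in\cM$. This is possible because there are only countably many such functions, and their domains can be translated to be pairwise disjoint. Call a set of the form
\[B=\{x\in\cM\colon c(x+g)\in T_g\text{ for all }g\in S\}\]
a \emph{cylinder} if $S\subseteq\cM$ is finite and each $T_g\subseteq\N$ is infinite. Let $D_n$ be the set of points of $X$ within distance $n$ of $c^{-1}(\{1,\ldots,n\})$. Cylinders have two properties.
\begin{enumerate}
\item[(a)] If $B$ and $B'$ are cylinders, then $B\cap(B'+h)$ is a cylinder for some $h\in\cM$. Indeed, choose $h$ so that the index sets $S$ and $S'+h$ are disjoint.
\item[(b)] No cylinder $B$ is contained in any $D_n$. Indeed, the choice of $c$ gives $x\in B$ with $c(x+g)>n$ for all $g\in S_n$.
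\end{enumerate}

Let $J$ be the closure of $\bigcup_n\cstu(X)1_{D_n}$. This is an ideal, since $1_{D_n}v_f=1_{D_n}v_f1_{D_m}$ for $m\geq n+|f|$. By (b), $\|1_B-a1_{D_n}\|\geq1$ for every cylinder $B$ and every $a$, so $1_B\notin J$. A projection outside an ideal is at distance $1$ from it. Hence Zorn's lemma gives an ideal $I\supseteq J$ that is maximal among those containing $1_B$ for no cylinder $B$.

If $I_0$ and $I_1$ are ideals not contained in $I$, then each of $I+I_0$ and $I+I_1$ contains the projection of a cylinder. By (a), there is a single cylinder $B$ such that both contain $1_B$. If $I_0I_1\subseteq I$, we would get $1_B=1_B1_B\in I$. So $I$ is prime, and $Z_I$ is irreducible by Lemma \ref{LemIrr}. Also $Z_I\subseteq\partial X$, since the $D_n$ cover $X$.

Let $(T_\alpha)_\alpha$ be an uncountable family of infinite subsets of $\N$ with finite pairwise intersections. The sets $B_\alpha=c^{-1}(T_\alpha)$ are cylinders, and the intersection of any two of them lies in some $D_n$. Therefore the projections $1_{B_\alpha}+I$ are nonzero and pairwise orthogonal. Equivalently, the relatively open sets $\overline{B_\alpha}\cap Z_I$ are nonempty and pairwise disjoint.

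For each $n$, cover $X$ by finitely many $2n$-separated sets. For any two of them, say $Y$ and $Y'$, the set $\{(y,y')\in Y\times Y'\colon d(y,y')\leq n\}$ is the graph of a partial translation. In this way we obtain countably many partial translations $g_j$ such that the graph of any $f\in\PT(X)$ is covered by finitely many of their graphs. It follows that orbits are countable, so none is dense in $Z_I$. It also follows that the sets $\ell_\infty(X)v_{g_j}$ have dense span in $\cstu(X)$.

Finally, suppose $\pi$ is an irreducible representation with kernel $I$, and let $w$ be a nonzero vector. Each vector $\pi(v_{g_j})w$ is killed by all but countably many of the orthogonal projections $\pi(1_{B_\alpha})$. So some $\pi(1_{B_\alpha})$ kills all of these vectors. Since it commutes with $\pi(\ell_\infty(X))$, it vanishes on the dense subspace $\pi(\cstu(X))w$. Hence $1_{B_\alpha}\in I$, a contradiction.
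\end{proof}

\begin{theorem}\label{ThmConverse}
For a u.l.f.\ metric space $X$, the following conditions are equivalent.
\begin{enumerate}
\item $\calOrb(\partial X)$ is $T_0$.
\item Each irreducible subset of $\calOrb(\partial X)$ is the closure of a point.
\item Each prime ideal of $\cstu(X)$ is primitive.
\item $\cM$ does not coarsely embed into $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{ThmMain}, (1) implies (2) and (3). By Proposition \ref{PropCounter}, each of (2) and (3) implies (4). By Proposition \ref{PropEmbed}, (4) implies (1).
\end{proof}

The implication (1)$\Rightarrow$(4) was already proved in \cite[Theorem 2.25]{BBE}, and its converse answers \cite[Problem 2.26]{BBE} affirmatively. Since $\cM$ embeds isometrically into $\Z$, the algebra $\cstu(\Z)$ has a prime ideal that is not primitive, and $\partial\Z$ has an irreducible subset that is not an orbit closure. So \cite[Problems 6.9 and 6.11]{BBE} have negative answers, even for spaces with property A.

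\end{document}
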